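\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SN}{\operatorname{SN}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Algebraically coisotropic submanifolds]{Algebraically coisotropic submanifolds of very general hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an algebraically coisotropic submanifold of a projective holomorphic symplectic manifold, and assume that its characteristic leaves have good minimal models. We prove that, up to finite \'etale covers and after splitting off a symplectic factor, the space of leaves is a product of K3 surfaces and an abelian variety.

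Consequently, in a very general polarized hyperk\"ahler manifold of OG10 type, or of $K3^{[n]}$ type with $n\leq 256$, every proper submanifold of this kind is Lagrangian. This answers a question of Amerik and Campana for these manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, and all symplectic forms are holomorphic.

Let $(M,\sigma)$ be a projective symplectic manifold of dimension $2n$. A connected submanifold $X\subset M$ of codimension $c$ is \emph{coisotropic} if the kernel of $\sigma|_X$ has rank $c$ everywhere. This kernel is the \emph{characteristic foliation} of $X$, and $X$ is \emph{algebraically coisotropic} if its leaves are algebraic. Lagrangian submanifolds are the examples with a single leaf. Many other examples are fibred in rationally connected varieties. Amerik and Campana asked whether the non-uniruled ones all come from Lagrangians.

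\begin{ques}[{\cite[Question 1.4]{AC23}}]\label{ques: ac}
Let $X\subsetneq M$ be algebraically coisotropic and not uniruled. Is $(X,M)$, up to a finite \'etale cover, a product $(Z\times Y,N\times Y)$ with $Z\subset N$ Lagrangian? In particular, is $X$ Lagrangian if $M$ is hyperk\"ahler?
\end{ques}

Here a \emph{hyperk\"ahler manifold} is a simply connected projective symplectic manifold with $h^{2,0}=1$. Our first result concerns the second part of the question.

\begin{thm}\label{thm: very general}
Let $M$ be a very general polarized hyperk\"ahler manifold with $b_2(M)\geq 23$ and $\dim M\leq 512$. Let $X\subsetneq M$ be an algebraically coisotropic submanifold whose leaves have good minimal models. Then $X$ is Lagrangian.
\end{thm}

``Very general'' refers to any locally complete family of polarized manifolds. The theorem applies to all polarizations of OG10 type, and of $K3^{[n]}$ type with $2\leq n\leq 256$.

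If $X$ is not uniruled, then neither are its leaves, and their canonical classes are pseudo-effective \cite{BDPP13}. They then have good minimal models by the recent preprints \cite{Ope26a,Ope26b}, and classically if $c\leq 3$. Thus, by those preprints, our hypothesis holds for every $X$ in Question \ref{ques: ac}. We keep it in the statements so that our proofs do not depend on them.

Question \ref{ques: ac} has a positive answer for hypersurfaces \cite{AC17}, a result which extends the theorem of Hwang and Viehweg on hypersurfaces of general type \cite{HV10}. In higher codimension, it was answered positively in \cite{AC23} when $M$ is an abelian variety and when $X$ is of general type. The same paper proves that the family of leaves is isotrivial if $K_X$ is semi-ample and, using \cite{Taj20}, birationally isotrivial if the leaves have good minimal models. We start from this last result, and we impose no condition on the codimension or on the nefness of $K_X$.

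\medskip

\noindent\textbf{A splitting theorem.} Theorem \ref{thm: very general} follows from a statement which holds for every $M$.

\begin{thm}[Splitting]\label{thm: splitting}
Let $X$ be an algebraically coisotropic submanifold of a projective symplectic manifold $M$, whose leaves have good minimal models. After replacing $M$ by a finite \'etale cover and $X$ by a component of its preimage, we have
$$(X,M)=(X_1\times M_2,\ M_1\times M_2),$$
where $M_1$ and $M_2$ are symplectic and:
\begin{enumerate}
\item $X_1\subset M_1$ is algebraically coisotropic;
\item on a finite \'etale cover of $X_1$, the leaves are the fibres of a smooth morphism onto a product of K3 surfaces and an abelian variety.
\end{enumerate}
In particular, if $M$ is hyperk\"ahler and $X\neq M$, then \textup{(2)} holds for $X$ itself.
\end{thm}

Any of the factors may be a point. In other words, the hyperk\"ahler factors of dimension at least four in the space of leaves always split off $M$.

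\medskip

\noindent\textbf{Birational products.} K3 factors need not split off. Example \ref{ex: enriques} shows this, and shows that Theorem \ref{thm: very general} fails for some special $M$. They do split off after a generically finite rational map.

\begin{thm}[Birational product]\label{thm: birational}
In the setting of Theorem \ref{thm: splitting}, assume that $\pi_1(X)$ is finite. Then there are a projective symplectic manifold $Y$, a quasi-projective symplectic manifold $N$, a locally closed Lagrangian submanifold $Z\subset N$, and a dominant rational map
$$\Phi\colon N\times Y\dashrightarrow M,\qquad \Phi^*\sigma=\sigma_N+\sigma_Y,$$
which is \'etale at the generic point of $Z\times Y$ and maps $Z\times Y$ dominantly to $X$.
\end{thm}

We do not prove a splitting of either kind for the abelian factor. In Theorem \ref{thm: very general} that factor is excluded by a dimension count, which is the only reason for the bound on $\dim M$. We also leave open the very general manifolds of Kummer and OG6 type.

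\medskip

\noindent\textbf{Sketch of the proofs.} We first pass to an \'etale cover of $X$ which is smooth over a symplectic manifold $Y$ and birational to a product $S\times Y$. Assume for simplicity that $Y$ is hyperk\"ahler. A general fibre $V$ over $S$ is a modification of $Y$, which can be non-trivial because the leaves need not be minimal.

\smallskip

\noindent\textit{Deformations.} The variety $V$ is isotropic in $M\times Y$, and its deformations there are unobstructed. They are parametrized by a symplectic manifold $N$, and they give the map $\Phi\colon N\times Y\dashrightarrow M$.

\smallskip

\noindent\textit{Centres of codimension two.} A centre of codimension two for $V\to Y$ determines $2$-forms of rank two on the tangent spaces of $Y$. Since the family of leaves is smooth, a Hodge-theoretic argument shows that these forms are multiples of $\sigma_Y$. So there is no such centre when $\dim Y\geq 4$.

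\smallskip

\noindent\textit{Splitting.} The failure of the two factors of $N\times Y$ to be orthogonal for a Ricci-flat metric on $M$ is measured by an intersection number, to which only centres of codimension two contribute. If there are none, then the factors are parallel and $M$ splits.

\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: prelim} lists the known results that we use. Section \ref{sec: product} constructs the birational product structure on a cover of $X$. Sections \ref{sec: deform}, \ref{sec: centres} and \ref{sec: split} carry out the three steps above. Theorem \ref{thm: birational} is proved in Section \ref{sec: deform}, Theorem \ref{thm: splitting} in Section \ref{sec: split}, and Theorem \ref{thm: very general} in Section \ref{sec: general}.

\section{Preliminaries}\label{sec: prelim}

We use the Beauville--Bogomolov decomposition and the basic properties of hyperk\"ahler manifolds \cite{Bea83} without further comment. We omit pull-backs along projections from the notation.

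\subsection{The characteristic fibration}\label{subsec: char}

Let $X\subset M$ be algebraically coisotropic of codimension $c$. We recall some facts from \cite[Section 2]{AC23}. The leaves are the reduced fibres of an equidimensional morphism $X\to B$ onto a normal projective variety of dimension $2n-2c$.

By Reeb stability, each $b\in B$ has a neighbourhood $T/H$, where $T$ is a ball and $H$ is the finite holonomy group of the leaf, acting linearly and faithfully. Over this neighbourhood, $X$ is the quotient of a smooth proper family over $T$ by a free action of $H$. This description applies equally to the induced foliation on a finite \'etale cover of $X$.

The morphism $X\to B$ is smooth over the smooth locus $B^\circ$ of $B$, the form $\sigma|_X$ descends to a symplectic form on $B^\circ$, and $B^\circ$ has logarithmic Kodaira dimension zero.

\subsection{Non-uniruled varieties}

\begin{thm}[{\cite[Theorem 1.2]{Taj20}}]\label{thm: taji}
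Consider a smooth projective family of varieties with good minimal models over a smooth quasi-projective variety of logarithmic Kodaira dimension zero. Then its geometric generic fibre is birational to a variety defined over $\Cc$.
\end{thm}

\begin{thm}[\cite{Han88}]\label{thm: hanamura}
A non-uniruled variety has a smooth projective model $S$ such that the reduced scheme $\Bir(S)$ of birational self-maps is a group scheme, locally of finite type, whose identity component is an abelian variety.
\end{thm}

We also use Abhyankar's lemma \cite[VI.1]{Kol96}: a divisor which is exceptional over a regular scheme is birationally ruled over its centre.

\begin{lem}\label{lem: almost holomorphic}
Let $h\colon X\dashrightarrow S$ be a dominant map of projective manifolds, with $S$ not uniruled. Then there are dense open subsets $X^\circ\subset X$ and $S^\circ\subset S$ such that $h$ induces a smooth projective morphism $X^\circ\to S^\circ$.
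\end{lem}
\begin{proof}
Resolve $h$ by smooth blow-ups. The fibres of the resolution are rationally chain connected, so the total transform in $S$ of a point of indeterminacy is covered by rational curves. Hence the total transform of the indeterminacy locus is a proper closed subset of $S$. Remove it and apply generic smoothness.
\end{proof}

\subsection{Hodge bundles}\label{subsec: hodge}

We recall a construction of Viehweg and Zuo \cite{VZ01}; see also \cite[Section 2.2]{Taj20}. Let $f\colon X\to Y$ be a smooth morphism of projective manifolds of relative dimension $d$, and let $\Ll$ be a line bundle on $X$. Let $\nu\colon\widetilde X\to X$ be a generically finite surjection from a projective manifold, and let $0\neq\lambda\in H^0(\widetilde X,\nu^*\Ll)$. Let $Y^\circ\subset Y$ be a dense open subset over which $g=f\circ\nu$ is smooth. Set
$$\Ff^q:=R^qf_*(\Omega^{d-q}_{X/Y}\otimes\Ll^{-1})\ \text{ on }Y,\qquad \Ee^q:=R^qg_*\Omega^{d-q}_{\widetilde X/Y}\ \text{ on }Y^\circ.$$
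Cup product with the Kodaira--Spencer classes gives maps $\Ff^q\to\Ff^{q+1}\otimes\Omega_Y$ and $\theta\colon\Ee^q\to\Ee^{q+1}\otimes\Omega_{Y^\circ}$. We give $\Ee=\bigoplus\Ee^q$ a Hodge metric. The following hold.
\begin{enumerate}
\item[(H1)] Pull-back and multiplication by $\lambda$ give maps $\Ff^q|_{Y^\circ}\to\Ee^q$ which commute with the Kodaira--Spencer maps.
\item[(H2)] The curvature of $\Ee$ is $-(\theta\wedge\theta^*+\theta^*\wedge\theta)$ \cite{Gri70}. In particular, $\log|v|$ is plurisubharmonic for every local holomorphic section $v$ with $\theta v=0$.
\item[(H3)] Near a general point of a divisorial component $\{t=0\}$ of $Y\setminus Y^\circ$, the image in $\Ee^q$ of a holomorphic section of $\Ff^q$ has norm bounded by a constant times a power of $|\log|t||$.
\end{enumerate}
Property (H3) holds because this image lies in the logarithmic direct image of a normal crossing model of $g$. That sheaf is a graded piece of the Deligne extension with residues in $[0,1)$ \cite{Ste76}, so the norm estimates of \cite{Sch73} apply.

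\section{The birational product structure}\label{sec: product}

\begin{prop}\label{prop: product}
Let $X\subset M$ be algebraically coisotropic, and assume that its leaves have good minimal models. Then there are a finite \'etale cover $\pi\colon X'\to X$, a smooth morphism $f\colon X'\to Y$ with connected fibres, and a rational map $h\colon X'\dashrightarrow S$, such that:
\begin{enumerate}
\item $Y=A\times Y_1\times\dots\times Y_r$, with $A$ abelian and each $Y_i$ hyperk\"ahler, and $\pi^*\sigma=f^*\sigma_Y$ for a symplectic form $\sigma_Y$;
\item $S$ is a projective manifold with $\kappa(S)\geq 0$, and $(h,f)\colon X'\dashrightarrow S\times Y$ is birational;
\item $(\pi,f)$ embeds a general fibre of $h$ in $M\times Y$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\textbf{Step 1.} We trivialize the generic fibre by means of a finite subgroup of $\Bir(S)$.

Let $K=\Cc(B)$. By Theorem \ref{thm: taji}, there are a projective manifold $S$, a finite Galois extension $K'/K$ with group $\Gamma$, and a birational map $\psi\colon X_{K'}\dashrightarrow S_{K'}$. We have $\kappa(S)\geq 0$, and we choose $S$ as in Theorem \ref{thm: hanamura}. Let $A_0$ be the identity component of $\Bir(S)$.

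The cocycle $a_\gamma=\psi\circ\gamma(\psi)^{-1}\in\Bir(S)(K')$ induces a homomorphism $\bar a$ from $\Gamma$ onto a finite subgroup $\Pi$ of the group of components. Let $\mathcal G\subset\Bir(S)$ be the preimage of $\Pi$, and let $m=|\Gamma|$. Since $m$ kills $H^2(\Pi,A_0(\Cc))$, we have $\mathcal G/A_0[m]\cong A_0\rtimes\Pi$. In this quotient $a=(b,\bar a)$, where $b$ is a cocycle of $\Gamma$ with values in $A_0(K')$, for the action twisted by $\bar a$. Since $mb$ is a coboundary, $a$ is cohomologous to $(0,\bar a)$ in $\mathcal G/A_0[m^2]$.

Thus, after enlarging $K'$ and composing $\psi$ with a point of $A_0(K')$, the cocycle $a$ takes values in a finite subgroup of $\mathcal G(\Cc)$. It is then a homomorphism. We replace $K'$ by the fixed field of its kernel, so that $G:=\Gal(K'/K)$ is a subgroup of $\Bir(S)$. We also replace $S$ by a smooth model on which $G$ acts regularly.

Let $B'$ be the normalization of $B$ in $K'$, and let $X'$ be the normalization of $X$ in $\Cc(X)\otimes_KK'$. Then $X'/G=X$, and $X'$ is $G$-equivariantly birational over $B'$ to $S\times B'$ with the diagonal action.

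\medskip

\noindent\textbf{Step 2.} We show that $X'\to X$ is \'etale, by a specialization argument in the manner of Matsusaka and Mumford.

Suppose that $g\in G$ fixes a prime divisor $D\subset B'$ pointwise. The generic point of $D$ lies over $B^\circ$. Over that point, $X'=X\times_BB'$ is smooth over $B'$ with connected fibres. So there is a unique prime divisor $E\subset X'$ whose image is $D$, and $g$ acts trivially on $E$.

As $S$ is not uniruled, Abhyankar's lemma shows that $S\times D$ is not exceptional over $X'$. Hence $S\times D$ is $g$-equivariantly birational to $E$. So $g$ acts trivially on $S$, that is, $g=1$.

By purity, $B'\to B$ is \'etale over $B^\circ$. Since $X\to B$ is equidimensional, $X'\to X$ is \'etale in codimension one, and therefore \'etale.

\medskip

\noindent\textbf{Step 3.} We show that $B'$ and $X'\to B'$ are smooth.

The normal variety $B'$ is the space of leaves of $X'$. Let $U=T/H$ be a neighbourhood of a point of $B'$ as in \S\ref{subsec: char}. Let $V$ be a general fibre of $h\colon X'\dashrightarrow S$. By Lemma \ref{lem: almost holomorphic}, $V$ is a projective manifold, and $V\to B'$ is a birational morphism.

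The \'etale $H$-cover of $X'|_U$ restricts to an \'etale $H$-cover of $V|_U$. This cover is bimeromorphic to $T$, so it is connected. But $V|_U$ is a resolution of $T/H$, hence is simply connected \cite[Theorem 7.8]{Kol93}. Thus $H=1$. It follows that $X'\to B'$ is a smooth morphism onto a symplectic manifold.

\medskip

\noindent\textbf{Step 4.} The map $h$ is equivariant and $G$ acts faithfully on $S$, so the $G$-translates of a general fibre $V$ are pairwise disjoint. Hence $V$ embeds in $X=X'/G$. Finally, let $Y\to B'$ be a Beauville--Bogomolov cover, and replace $X'$ by $X'\times_{B'}Y$. The general fibre of $h$ becomes $V\times_{B'}Y$, which embeds in $M\times Y$.
\end{proof}

\begin{nota}\label{nota: setup}
In Proposition \ref{prop: product}, write $Y=Y'\times Y''$, where $Y'$ is the product of some of the $Y_i$. As $Y'$ is simply connected, we have $\sigma_Y=\sigma'+\sigma''$ accordingly. Write $f=(f',f'')$, and set
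$$S':=S\times Y'',\qquad h':=(h,f'')\colon X'\dashrightarrow S'.$$
Then $\kappa(S')\geq 0$ and $(h',f')$ is birational. A general fibre $V$ of $h'$ is a projective submanifold of $M\times Y'$ which maps birationally onto $Y'$. In particular, $H^1(V,\Oo_V)=0$.
\end{nota}

\section{Deformations of isotropic submanifolds}\label{sec: deform}

For an isotropic submanifold $V$ of a symplectic manifold, write $\SN_V:=T_V^\perp/T_V$. The normal bundle of $V$ fits into an exact sequence
\begin{equation}\label{eq: normal}
0\to\SN_V\to\mathcal N_V\to\Omega_V\to 0.
\end{equation}
The next lemma is a variant of Voisin's theorem on Lagrangian submanifolds \cite{Voi92}. Closely related statements appear in \cite[Theorem 4.1]{HT01} and \cite{LP15}.

\begin{lem}\label{lem: unobstructed}
Let $(R,\omega)$ be a projective symplectic manifold. Let $V\subset R$ be a connected isotropic submanifold with $H^1(V,\Oo_V)=0$ and $\SN_V\cong\Oo_V^{2m}$. Then $[V]$ has a smooth irreducible open neighbourhood $N$ of dimension $2m$ in the Hilbert scheme of $R$, over which the universal family $P\to N$ is smooth. Moreover, the pull-back of $\omega$ to $P$ descends to a symplectic form $\sigma_N$ on $N$.
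\end{lem}

\begin{proof}
Let $\mathcal V\subset R\times\operatorname{Spec}\Lambda$ be a deformation of $V$ over $\Lambda=\Cc[t]/(t^{l})$. By \cite[Th\'eor\`eme 5.5]{Del68}, $H^0(\Omega^2_{\mathcal V/\Lambda})$ injects into $H^2_{\rm dR}(\mathcal V/\Lambda)\cong H^2(V,\Cc)\otimes\Lambda$. The class of $\omega|_{\mathcal V}$ is $[\omega|_V]\otimes 1=0$. So $\mathcal V$ is isotropic over $\Lambda$, and \eqref{eq: normal} holds for $\mathcal V$.

Since $H^0(\Omega_V)=0$, we have $H^0(\Omega_{\mathcal V/\Lambda})=0$. Since $H^1(\Oo_V)=0$, the deformation $\SN_{\mathcal V}$ of the trivial bundle is trivial. Hence $H^0(\mathcal N_{\mathcal V})\cong\Lambda^{2m}$, compatibly with reduction modulo powers of $t$. By the $T^1$-lifting criterion \cite{Ran92,Kaw92}, the Hilbert scheme is smooth of dimension $2m$ at $[V]$.

After shrinking $N$, each member $V_t$ is smooth. It is isotropic, as this is a cohomological condition. Shrinking again, we may assume that $\SN_{V_t}$ is trivial, because $H^1(\SN_V)=0$. Then $T_tN=H^0(\SN_{V_t})$, so the tangent space of $P$ at a point of $V_t$ maps isomorphically onto $T_{V_t}^\perp$. The pull-back of $\omega$ is therefore a closed form whose kernel is exactly $T_{P/N}$, and it descends to a symplectic form on $N$.
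\end{proof}

\begin{prop}\label{prop: phi}
In Notation \ref{nota: setup}, Lemma \ref{lem: unobstructed} applies to $V\subset(M\times Y',\sigma-\sigma')$. The morphism $P\to N\times Y'$ is birational, and the induced map $\Phi\colon N\times Y'\dashrightarrow M$ has the following properties.
\begin{enumerate}
\item $\Phi^*\sigma=\sigma_N+\sigma'$, and $\Phi$ is dominant and \'etale wherever it is defined.
\item The general fibres of $h'$ form a locally closed submanifold $Z\subset N$. The map $\Phi$ is defined at the generic point of $Z\times Y'$ and maps $Z\times Y'$ dominantly to $X$.
\end{enumerate}
\end{prop}

\begin{proof}
The immersion $(\pi,f')\colon X'\to M\times Y'$ pulls $\sigma-\sigma'$ back to $f''^*\sigma''$. The kernel of this form is $T_{X'/Y''}$, whose rank $c+\dim Y'$ is the codimension of $X'$. So $T_{X'}^\perp=T_{X'/Y''}$, and along $V$ we have
$$T_V\subset T_{X'}^\perp\subset T_{X'}\subset T_V^\perp.$$
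In particular, $V$ is isotropic. The bundles $T_{X'}/T_V$ and $T_{X'/Y''}/T_V$ are trivial, since $V$ is a smooth fibre of $h'=(h,f'')$. The second is dual to $T_V^\perp/T_{X'}$. Thus $\SN_V$ is an extension of trivial bundles, and it is trivial because $H^1(\Oo_V)=0$.

The degree of $V_t\to Y'$ does not depend on $t$, so $P\to N\times Y'$ is birational. We have $\dim N=\dim M-\dim Y'$, and $\Phi^*\sigma=\sigma_N+\sigma'$ is non-degenerate. This proves (1).

The fibres of $h'$ define an injective morphism from a dense open subset of $S'$ to $N$. After shrinking, it is an isomorphism onto a locally closed submanifold $Z$. By Zariski's main theorem, $P\to N\times Y'$ is an isomorphism over a general point of $Z\times Y'$. On $Z\times Y'$, the map $\Phi$ agrees with $\pi\circ(h',f')^{-1}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: birational}]
In Proposition \ref{prop: product}, the finite group $\pi_1(X')$ surjects onto $\pi_1(Y)$, so $A$ is a point. Apply Proposition \ref{prop: phi} with $Y'=Y$. Then $\dim N=2c$ and $\dim Z=c$. The equality $\pi^*\sigma=f^*\sigma_Y$ gives $\sigma_N|_Z=0$.
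\end{proof}

\section{Centres of codimension two}\label{sec: centres}

The result of this section does not involve the ambient manifold $M$.

\begin{prop}\label{prop: centres}
Let $Y$ be a hyperk\"ahler manifold of dimension at least four, and let $f\colon X\to Y$ be a smooth projective morphism with connected fibres. Let $h\colon X\dashrightarrow S$ be a map to a projective manifold with $\kappa(S)\geq 0$, such that $(h,f)$ is birational. Then, for a general fibre $V$ of $h$, the morphism $V\to Y$ is an isomorphism outside a subset of $Y$ of codimension at least three.
\end{prop}

\begin{proof}
Let $d=\dim S$. By Lemma \ref{lem: almost holomorphic}, $(h,f)$ induces a projective birational morphism $\mu\colon X^\circ\to S^\circ\times Y$. If the proposition fails, then the locus over which $\mu$ is not an isomorphism has a component $W$ of codimension two which dominates $S^\circ$. We will deduce that $\dim Y=2$.

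\medskip

\noindent\textbf{Step 1.} We attach to $W$ a $2$-form of rank two.

Over the generic point of $W$, the morphism $\mu$ factors through the blow-up of $W$. Let $E\subset X$ be the prime divisor corresponding to the exceptional divisor of this blow-up. Then $E$ dominates $Y$. Otherwise, as $f$ is flat with irreducible fibres, $E$ would be the preimage of a divisor $D\subset Y$, and $\mu(E\cap X^\circ)$ would be $S^\circ\times D$.

Thus $W$ dominates both factors. Near a general point $w=(s,y)\in W$, we can choose coordinates $x_1,\dots,x_d$ on $S$ such that
$$W=\{x_1=\varphi_1(x',y),\ x_2=\varphi_2(x',y)\},\qquad x'=(x_3,\dots,x_d).$$
Write $d_y$ for the differential in the directions of $Y$, and set
$$\beta:=d_y\varphi_1\wedge d_y\varphi_2,\qquad dx':=dx_3\wedge\dots\wedge dx_d.$$
Since $W$ dominates $S^\circ$, the form $\beta_w$ on $T_yY$ is non-zero. It has rank two.

\medskip

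\noindent\textbf{Step 2.} We globalize $\beta$.

Let $\Ll\subset\Omega_X^d$ be the saturation of $h^*\omega_S$. It is a line bundle, and the inclusion is a section $\tau$ of $\Omega^d_X\otimes\Ll^{-1}$. If $e$ is a local equation of $E$, then $\tau\wedge de/e$ is independent of $e$ modulo regular forms. So it defines a section
$$\xi\in H^0\big(E,\ \Omega_X^{d+1}\otimes\Ll^{-1}(E)|_E\big).$$
Over a neighbourhood of $w$, we trivialize $\Ll$ by $dx_1\wedge\dots\wedge dx_d$. The functions $x_i-\varphi_i$ vanish on $E$, so
\begin{equation}\label{eq: polar}
\xi=\beta\wedge dx'\wedge\frac{de}{e}.
\end{equation}

The bundle $\Omega_X^{d+1}$ has a decreasing filtration by subbundles $F^j$, with graded pieces $f^*\Omega_Y^j\otimes\Omega_{X/Y}^{d+1-j}$. By \eqref{eq: polar}, $\xi$ takes values in $F^2$ at a general point of $E$, hence on all of $E$. Its image in $F^2/F^3$ gives the first of the maps
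$$\wedge^2T_Y\to f_*\big(\Omega^{d-1}_{X/Y}\otimes\Ll^{-1}(E)|_E\big)\to R^1f_*(\Omega^{d-1}_{X/Y}\otimes\Ll^{-1})=\Ff^1,$$
and the second is the connecting homomorphism. Call the composition $\rho$. It is defined on all of $Y$.

A non-zero pluricanonical form on $S$ pulls back to a section of a power of $\Ll$. We shrink $S^\circ$ so that this form has no zeros on $S^\circ$. Taking a root of the section and resolving singularities, we obtain $\nu\colon\widetilde X\to X$ and $\lambda$ as in \S\ref{subsec: hodge}. For every small ball $U\subset S^\circ$, the morphism $\nu$ has a section over $h^{-1}(U)$ on which $\lambda$ vanishes nowhere.

Let $u_0\colon\wedge^2T_{Y^\circ}\to\Ee^1$ be the composition of $\rho$ with the map in (H1).

\medskip

\noindent\textbf{Step 3.} We show that, for general $w=(s,y)\in W$ and any $a\in\wedge^2T_yY$,
\begin{equation}\label{eq: kernel}
u_0(a)=0\quad\Longrightarrow\quad\beta_w(a)=0.
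\end{equation}

Let $U$ be a small ball around $s$, and let $U'=X_y\cap h^{-1}(U)$. We regard $U'$ as an open subset of $\widetilde X_y$ by means of the section of $\nu$. If $u_0(a)=0$, then the class $\rho(a)$ restricts to zero on $U'$. By \eqref{eq: polar}, there is then a meromorphic $(d-1)$-form $\eta$ on $U'$, regular outside $E$, with polar part $\beta(a)\,dx'\wedge de/e$.

The map $U'\to U$ is a proper modification which contracts $E\cap U'$. So $\eta$ defines a holomorphic form on the complement of a subset of codimension at least two in $U$. By Hartogs' theorem this form extends to $U$, and therefore $\eta$ has no poles. Since $dx'\wedge de\neq 0$ at a general point of $E\cap U'$, the function $\beta(a)$ vanishes on $W\cap(U\times\{y\})$. This proves \eqref{eq: kernel}. In particular, $u_0\neq 0$.

\medskip

\noindent\textbf{Step 4.} We show that $\ker u_0=\ker\sigma_Y$ in $\wedge^2T_{Y^\circ}$. The argument combines the negativity of the kernel of $\theta$, as in \cite{Zuo00}, with the Bochner principle.

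Applying $\theta$ repeatedly to $u_0$, we obtain maps
$$u_j\colon\mathcal T_j|_{Y^\circ}\to\Ee^{j+1},\qquad \mathcal T_j:=T_Y^{\otimes j}\otimes\wedge^2T_Y.$$
By (H1), $u_j$ factors through a morphism $\mathcal T_j\to\Ff^{j+1}$ which is defined on all of $Y$. Let $j$ be the largest index with $u:=u_j\neq 0$. Then $\theta u=0$.

Let $a$ be a holomorphic section of $\mathcal T_j$ near any point of $Y$. By (H2), $\log|u(a)|$ is plurisubharmonic on $Y^\circ$. By (H3), it is bounded above by $O(\log|\log|t||)$ near a general point of a boundary divisor $\{t=0\}$. So it extends as a plurisubharmonic function across such points, and then across the remaining set, which has codimension at least two. It follows that $|u|$ is bounded on $Y^\circ$, for any smooth metric on $Y$.

Choose a Ricci-flat K\"ahler metric on $Y$. Then $\mathcal T_j$ has zero mean curvature. By (H2) and the equality $\theta u=0$, the Bochner formula reads
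$$\Delta|u|^2=|\nabla u|^2+|\theta^*u|^2\qquad\text{on }Y^\circ.$$
The bounded subharmonic function $|u|^2$ extends to a subharmonic function on the compact manifold $Y$, so it is constant. Hence $\nabla u=0$ and $\theta^*u=0$.

The second equality says that the image of $u$ is orthogonal to the image of $\theta$. If $j\geq 1$, this would force $u=0$. So $j=0$. By (H2), the curvature of $\Ee$ vanishes on the image of $u_0$. As $u_0$ is parallel, $\ker u_0$ is a parallel subbundle of $\wedge^2T_{Y^\circ}$ with flat quotient.

The metric is real analytic, so its holonomy algebra on $Y^\circ$ is the same as on $Y$, namely $\mathfrak{sp}(k)$ with $2k=\dim Y$. This algebra acts trivially on $\wedge^2T_yY/\ker u_0$. Its only invariant $2$-forms are the multiples of $\sigma_Y$, so $\ker u_0=\ker\sigma_Y$.

\medskip

By \eqref{eq: kernel}, $\beta_w$ is a multiple of $\sigma_Y(y)$. Since $\beta_w$ has rank two, we get $\dim Y=2$, a contradiction.
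\end{proof}

\section{The splitting theorem}\label{sec: split}

We call a K\"ahler metric on $(M,\sigma)$ \emph{adapted} if $\sigma\colon T_M\to\Omega_M$ is an isometry. The positivity used in the next proof is a form of the Wirtinger inequality behind Verbitsky's criterion for trianalytic subvarieties \cite{Ver95}.

\begin{prop}\label{prop: parallel}
Let $(M,\sigma)$ be a projective symplectic manifold with an adapted K\"ahler form $\omega$. Let $\overline N$ and $Y$ be projective manifolds of positive dimensions $2m$ and $2k$, with $Y$ simply connected. Let $\Phi\colon\overline N\times Y\dashrightarrow M$ be a dominant generically finite map with $\Phi^*\sigma=\sigma_N+\sigma_Y$.

Assume that no codimension two component of the indeterminacy locus of $\Phi$ dominates $\overline N$. Then, wherever $\Phi$ is a local isomorphism, $d\Phi(T_Y)$ is a parallel subbundle of $T_M$.
\end{prop}

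\begin{proof}
Let $p\colon R\to\overline N\times Y$ be a resolution of $\Phi$ which is an isomorphism over the domain of $\Phi$. We still write $\omega$ for its pull-back to $R$, and we consider
$$I:=\int_R\omega^2\wedge p^*\gamma,\qquad\gamma:=\sigma_N^{m-1}\sigma_Y^k\wedge\overline{\sigma_N^m\sigma_Y^{k-1}}.$$

\noindent\textbf{Step 1.} We show that $I=0$.

Since $b_1(Y)=0$, we can write $[\omega]=p^*(a_N+a_Y)+F$. Here $a_N$ and $a_Y$ are $(1,1)$-classes on the two factors, and $F$ is a real combination of $p$-exceptional divisors. Hence
$$I=\big((a_N+a_Y)^2+p_*(F^2)\big)\cdot[\gamma].$$
We have $a_N\overline\sigma_N^m=0$ and $a_Y\sigma_Y^k=0$ by type, so the first term vanishes. The class $p_*(F^2)$ is a combination of codimension two components of the indeterminacy locus. None of them dominates $\overline N$, so $\overline\sigma_N^m$ vanishes on each of them. Thus $I=0$.

\medskip

\noindent\textbf{Step 2.} We compute the integrand at a point where $\Phi$ is a local isomorphism.

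There we have $T_M=T_{\overline N}\oplus T_Y$. Let $\epsilon$ be the projection onto $T_Y$ along $T_{\overline N}$, and let $v=\sigma^{m+k}$. For bivectors $a,b\in\wedge^2T_M$, a computation in an orthonormal basis gives
$$\omega^2\wedge\iota_av\wedge\overline{\iota_bv}=C\,\langle a,b\rangle\,v\wedge\overline v,$$
where $C\neq 0$ depends only on the dimension.

Take for $a$ and $b$ the bivectors inverse to $\sigma_N$ and $\sigma_Y$. Then $\iota_av\wedge\overline{\iota_bv}$ is a non-zero constant multiple of $\gamma$. Composition with the isometry $\sigma$ turns $a$ and $b$ into the endomorphisms $1-\epsilon$ and $\epsilon$. So $\langle a,b\rangle$ is a non-zero constant multiple of
$$\operatorname{tr}\big((1-\epsilon)\epsilon^*\big)=2k-|\epsilon|^2=-\tfrac12|\epsilon-\epsilon^*|^2.$$
Thus $I$ is a non-zero multiple of $\int|\epsilon-\epsilon^*|^2\,v\wedge\overline v$, and Step 1 gives $\epsilon=\epsilon^*$. A holomorphic self-adjoint endomorphism is parallel, and so is its image.
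\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: splitting}]
We argue by induction on $\dim M$. If $X=M$, we take $M_1$ to be a point. So assume that $c\geq 1$.

We may assume that $M$ is a product of an abelian variety and hyperk\"ahler manifolds. Indeed, passing to a finite \'etale cover replaces the leaves by finite \'etale covers. These have good minimal models, because a manifold and its minimal model have the same fundamental group \cite{Tak03}.

The form $\sigma$ is a sum of symplectic forms on the factors of $M$. So $M$ has an adapted metric: take suitably scaled Ricci-flat metrics on the hyperk\"ahler factors, and on the abelian factor take a flat metric for which a Darboux basis is orthonormal.

Apply Proposition \ref{prop: product}. If every $Y_i$ is a K3 surface, we take $M_2$ to be a point. Otherwise, let $Y'$ be a factor $Y_i$ of dimension at least four. Let $P\to N\times Y'$, $Z$ and $\Phi$ be as in Proposition \ref{prop: phi}. Let $\overline N$ be a smooth projective compactification of $N$. The form $\Phi^*\sigma$ is holomorphic on $\overline N\times Y'$, so $\sigma_N$ extends to $\overline N$.

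Let $Q\subset N\times Y'$ be the closed set over which $P\to N\times Y'$ has positive-dimensional fibres. The map $\Phi$ is defined outside $Q$. By Proposition \ref{prop: centres}, applied to $f'$ and $h'$, the fibre of $Q$ over a general point of $Z$ has codimension at least three in $Y'$. Since $Q\to N$ is proper, every component of $Q$ which dominates $N$ has codimension at least three. So Proposition \ref{prop: parallel} applies, and $d\Phi(T_{Y'})$ is parallel on a small open subset of $M$.

The metric is real analytic, so this subbundle is invariant under the restricted holonomy group of $M$. It is therefore the sum of the tangent bundles of some hyperk\"ahler factors and of a subbundle tangent to the abelian factor. The last summand is zero, because every rational map from $Y'$ to an abelian variety is constant. Hence $M=M_1\times M_2$, with $d\Phi(T_{Y'})=T_{M_2}$ on an open set and $\dim M_2=\dim Y'$.

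It follows that $P\to M_1$ is constant on every fibre $V_t$ of $P\to N$. The map $V_t\to M$ is generically finite, so its image is a fibre of $M\to M_1$. For $t\in Z$, these images cover a dense subset of $X$. Thus $X=X_1\times M_2$, where $X_1\subset M_1$ is algebraically coisotropic and has the same leaves as $X$. We conclude by applying the induction hypothesis to $X_1\subset M_1$.
\end{proof}

\section{Very general hyperk\"ahler manifolds}\label{sec: general}

Let $M$ be a very general polarized hyperk\"ahler manifold with $b_2(M)\geq 23$. Let $T\subset H^2(M,\Qq)$ be its primitive cohomology, with the Beauville--Bogomolov form $q$. By the local Torelli theorem, $T$ is an irreducible Hodge structure of rank $b_2(M)-1$ whose only Hodge endomorphisms are the rational scalars. Its Hodge group is therefore $\operatorname{SO}(T,q)$ \cite{Zar83}.

The Clifford algebra argument in the next lemma is due to Soldatenkov and Verbitsky \cite{SV15}.

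\begin{lem}\label{lem: clifford}
Let $A$ be a non-zero abelian variety. Assume that there is a morphism of Hodge structures $T\to H^2(A,\Qq)$ which sends $\sigma$ to a symplectic form. Then $\dim A\geq 512$.
\end{lem}

\begin{proof}
Write $\dim A=2a$. We regard the elements of $T_\Cc$ as alternating forms on $H=H_1(A,\Cc)$, which has dimension $4a$. The kernel of $\operatorname{Sym}^{a+1}T_\Cc\to H^{2a+2}(A,\Cc)$ is invariant under $\operatorname{SO}(T_\Cc)$ and contains $\sigma^{a+1}$. So it contains $t^{a+1}$ for every isotropic $t\in T_\Cc$. Hence every isotropic $t$ has a kernel of dimension at least $2a$ in $H$.

The form $t_0=\sigma+\overline\sigma$ is non-degenerate on $H$, and $q(t_0)\neq 0$. For $t\in t_0^\perp$, put $J_t=t_0^{-1}t\in\operatorname{End}(H)$. Suppose that $q(t)\neq 0$, and choose $\alpha$ with $\alpha^2=-q(t)/q(t_0)$. Then $t-\alpha t_0$ and $t+\alpha t_0$ are isotropic, so both eigenspaces $\ker(J_t\mp\alpha)$ have dimension at least $2a$. Therefore
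$$J_t^2=-\frac{q(t)}{q(t_0)}\operatorname{id}_H,$$
and by continuity this holds for all $t\in t_0^\perp$.

Thus $H$ is a module over the Clifford algebra of a non-degenerate form of rank $b_2(M)-2\geq 21$. A non-zero module over this algebra has dimension at least $2^{10}$. So $4a\geq 1024$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: very general}]
The manifold $M$ is simply connected and is not a non-trivial product. By Theorem \ref{thm: splitting}, there are a finite \'etale cover $\pi\colon X'\to X$ and a smooth morphism $f\colon X'\to Y$ with $\pi^*\sigma=f^*\sigma_Y$, where $(Y,\sigma_Y)$ is a symplectic product of K3 surfaces and an abelian variety. Suppose that $X$ is not Lagrangian. Then $0<\dim Y\leq\dim M-2$. Let $Y_0$ be one of the factors of $Y$ of positive dimension.

The classes in $T$ whose pull-back to $X'$ lies in $f^*H^2(Y,\Qq)$ form a Hodge substructure. Its complexification contains $\sigma$, so it is all of $T$. Since $f^*$ is injective, we obtain a morphism $T\to H^2(Y,\Qq)$. By restriction, we obtain a morphism $T\to H^2(Y_0,\Qq)$ which sends $\sigma$ to a symplectic form. It is injective, because $T$ is irreducible.

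If $Y_0$ is a K3 surface, then $T$ embeds in its transcendental cohomology. This has rank at most $21$ since $Y_0$ is projective, whereas $T$ has rank at least $22$. If $Y_0$ is abelian, then Lemma \ref{lem: clifford} gives $512\leq\dim Y_0\leq 510$. Both cases are impossible.
\end{proof}

We finish by showing that K3 factors do occur for special $M$. The example is built from the Lagrangian Enriques surface in the Hilbert square of its K3 cover, recalled in \cite[Section 4.1]{AC23}.

\begin{ex}\label{ex: enriques}
Let $\Sigma$ be a K3 surface with a fixed-point-free involution $\iota$. Let $X\subset M=\Sigma^{[3]}$ be the set of subschemes whose support contains an orbit of $\iota$.

This is a smooth fourfold. Smoothness is clear at reduced subschemes. At any other point of $X$, the manifold $M$ is locally $U^{[2]}\times\iota(U)$, where $U\cap\iota(U)=\emptyset$. There $X$ is isomorphic to the universal subscheme over $U^{[2]}$, which is smooth.

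The map $(s,s')\mapsto\{s,\iota(s),s'\}$ shows that $X$ is birational to $(\Sigma/\iota)\times\Sigma$, so $X$ is not uniruled. Since $\iota^*\sigma_\Sigma=-\sigma_\Sigma$, we have $\sigma|_X=f^*\sigma_\Sigma$, where $f\colon X\to\Sigma$ takes a subscheme to its residual point $s'$. As $X$ has codimension two in a symplectic sixfold, $\sigma|_X$ has rank at least two everywhere. Hence $f$ is smooth, and $X$ is algebraically coisotropic with characteristic fibration $f$. It is not Lagrangian.
\end{ex}

\end{document}
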